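\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
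\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{Absolute continuity of the spectrum of the periodic Schr\"odinger operator with a critical potential in a smooth cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the operator $H=-\Delta+V$ in a $d$-dimensional cylinder, $d\ge3$, whose cross-section is an arbitrary smooth compact manifold with boundary. The potential is periodic along the cylinder. We prove that the spectrum of $H$ is absolutely continuous for $V\in L_{d/2,\mathrm{loc}}$, with the Dirichlet, Neumann or third type boundary condition. The exponent $d/2$ is optimal. The main step is a Strichartz estimate in the tangential variables which needs no assumption on the curvature of the boundary.
\end{abstract}

\section{Introduction}

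Let $M$ be a compact $C^\infty$ Riemannian manifold of dimension $k$, possibly with boundary, and put
$$
\Xi=M\times\R^m,\qquad m\ge1,\qquad d=k+m\ge3 .
$$
We write $(x,y)$ for a point of $\Xi$. Fix a lattice $\Gamma\subset\R^m$ with basis $b_1,\dots,b_m$ and elementary cell $\Omega$. This paper concerns the operator $H=-\Delta+V$ in $\Xi$ with
\begin{equation}\label{per}
V(x,y+l)=V(x,y),\qquad l\in\Gamma .
\end{equation}
In the scale $L_p(M\times\Omega)$, the weakest condition under which $H$ is always semi-bounded is $p=d/2$. The question is whether this condition already makes the spectrum absolutely continuous. It is natural to include the slightly larger Lorentz class $L^0_{d/2,\infty}$, defined by $t\,(\operatorname{mes}\{|V|>t\})^{2/d}\to0$ as $t\to\infty$.

In the absence of a boundary the critical exponent has been reached. Shen \cite{Shen} treated $V\in L^0_{d/2,\infty}$ in $\R^d$; see also Danilov \cite{D}. Krupchyk and Uhlmann \cite{KU} treated $V\in L_{d/2}$ for periodic metrics conformal to a product with a line.

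Less is known when $\dd M\ne\emptyset$. Suslina \cite{Su} studied a layer, and Kachkovskiy and Filonov \cite{KF1} obtained the condition $V\in L_{d-1}$ in a cylinder. The closest result to ours is that of Filonov and Kachkovskiy \cite{FK}: it suffices that $V\in L_p$ with $p>d/2$ if $\dd M=\emptyset$ or $k=1$, and with $p>\max(d/2,d-2)$ in general. Potentials carried by hypersurfaces in a rectangular cylinder were considered in \cite{Ka}, and the third type condition in a smooth cylinder in \cite{KF2}. To our knowledge, the exponent $d-2$ has not been lowered for a general cross-section. It comes from the spectral cluster estimates of Smith and Sogge \cite{SmSo}, whose conjectured range is not established in high dimensions; see the discussion in \cite{Cu}.

We prove absolute continuity for all $V\in L^0_{d/2,\infty}(M\times\Omega)$, for every smooth $M$ and every $d\ge3$ (Theorem \ref{t1}). The same holds for the third type condition with a coefficient in $L_r$, $r>\max(d-1,\frac32(d-2))$ (Theorem \ref{t2}).

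We use the Thomas scheme \cite{Th} in the form given in \cite{FK}. The direction of the complex quasimomentum is handled by Bernstein's inequality (compare \cite{D}). What remains is a cluster estimate in dimension $d-1$ in which a small loss is allowed. We derive it from a Strichartz estimate with the $L_2$ norm in the normal variable (Theorem \ref{tang}). Earlier estimates for general boundaries \cite{SmSo,BSS} are obtained by adding up the contributions of short intervals between reflections, and this loses too much here. Parametrices for multiply reflected waves are available in strictly convex domains \cite{ILLP,IS}. We do not construct a parametrix. Instead, we localize the normal and the tangential motion in turn. A bound for one of them gives a better bound for the other, and finitely many steps lead to the scale of the uncertainty principle.

Several tools are borrowed. The reflection across the boundary is used as in \cite{SmSo}. Wave packets with errors treated as source terms go back to Smith and Tataru, see \cite{Sm,KT}. The orthogonality argument in Lemma \ref{dec} is of the kind used in \cite{TVV}. The reduction of the concave case to a local energy estimate follows the idea of Blair \cite{Bl}.

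\section{Formulation of the result}

Let $V$ be real and satisfy \eqref{per}, and let $V\in L^0_{d/2,\infty}(M\times\Omega)$. The form
$$
\mathfrak h[u,u]=\int_\Xi\big(|\nabla u|^2+V|u|^2\big)\,dx\,dy
$$
is closed and semi-bounded on $H^1(\Xi)$ and on $H^1_0(\Xi)$. The corresponding operators are denoted by $H_N$ and $H_D$, or by $H$ if $\dd M=\emptyset$.

\begin{theorem}\label{t1}
Let $M$ be a compact smooth Riemannian manifold with or without boundary, and let $d\ge3$. If $V$ is real and $\Gamma$-periodic, and $V\in L^0_{d/2,\infty}(M\times\Omega)$, then the spectra of $H$, $H_N$, $H_D$ are absolutely continuous. In particular, this is so for $V\in L_{d/2}(M\times\Omega)$.
\end{theorem}

Now let $\sigma$ be a real $\Gamma$-periodic function on $\dd\Xi$ such that
\begin{equation}\label{sig}
\sigma\in L_r(\dd M\times\Omega),\qquad \max\big(d-1,\tfrac32(d-2)\big)<r<\infty .
\end{equation}
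The form $\mathfrak h[u,u]+\int_{\dd\Xi}\sigma|u|^2\,dS$ on $H^1(\Xi)$ is closed and semi-bounded. It defines an operator $H_\sigma$.

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1} and \eqref{sig}, the spectrum of $H_\sigma$ is absolutely continuous.
\end{theorem}

\begin{rem}
For $p<d/2$, a negative singularity $-\operatorname{dist}(\cdot,\text{point})^{-s}$ with $2<s<d/p$ belongs to $L_p$ and destroys semi-boundedness. So the exponent in Theorem \ref{t1} cannot be lowered. The critical exponent for $\sigma$ is $d-1$. Condition \eqref{sig} comes arbitrarily close to it for $d=3,4$; we do not claim that \eqref{sig} is optimal for $d\ge5$. Nor do we prove the conjecture of \cite{SmSo}.
\end{rem}

Let $\T=\R^m/\Gamma$. For $\xi\in\C^m$, let $H(\xi)$ be the operator in $L_2(M\times\T)$ given by the sectorial form
$$
\int_{M\times\T}\Big(\langle\nabla_xu,\nabla_xv\rangle+\langle(\nabla_y+i\xi)u,(\nabla_y+i\bar\xi)v\rangle+Vu\bar v\Big)+\int_{\dd M\times\T}\sigma u\bar v .
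$$
The domain of the form is $H^1_0$ for the Dirichlet problem and $H^1$ otherwise, and $\sigma=0$ in the setting of Theorem \ref{t1}. This is an analytic family with compact resolvent. After a dilation, $|b_1|=1$.

\begin{theorem}\label{t3}
Let the assumptions of Theorem \ref{t1} or Theorem \ref{t2} hold. Let $\la_0\in\C$, $\xi\in\R^m$, $\xi\perp b_1$. Then, for all real $\tau$ with $|\tau|$ large enough,
$$
\big\|\big(H((\pi+i\tau)b_1+\xi)-\la_0\big)^{-1}\big\|\le C|\tau|^{-1}.
$$
\end{theorem}

Theorems \ref{t1} and \ref{t2} follow from Theorem \ref{t3} by the usual argument of Thomas, see \cite{BSu,RS}. Theorem \ref{t3} is proved in \S4 by means of the cluster estimates of \S3. These rest on Theorem \ref{tang}, whose proof occupies \S\S5--7.

\section{Spectral cluster estimates}

Throughout, $q=2d/(d-2)$, $\tilde q=2r/(r-1)$, and $\|\cdot\|$ is an $L_2$ norm or an operator norm. We write $A\ls B$ for $A\le CB$; if the inequality contains an arbitrary $\eps>0$, then $C$ may depend on it. Let $N$ be a compact smooth Riemannian manifold of dimension $d-1$. For $1\le\mu\le\la$ and $f$ in the domain of the Laplacian, put
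$$
\|f\|_{\la,\mu}=\|f\|+(\la\mu)^{-1}\|(\Delta+\la^2)f\| .
$$

\begin{theorem}[Sogge \cite{So}]
If $\dd N=\emptyset$, then the spectral projector of $\sqrt{-\Delta}$ onto $[j-1,j)$ acts from $L_2(N)$ to $L_q(N)$ with norm at most $Cj^{1/q}$.
\end{theorem}

Summing over $j$ by the Cauchy inequality, we get
\begin{equation}\label{sogge}
\|f\|_{L_q(N)}\ls\la^{1/q}\mu^{1/2}\|f\|_{\la,\mu}\qquad(\dd N=\emptyset).
\end{equation}
Since $1/q=1/2-1/d$, this is \eqref{cl} below with $\delta=1/d$.

\begin{theorem}\label{cluster}
Let $N$ have a boundary, with the Dirichlet or Neumann condition, and let $r$ be as in \eqref{sig}. There is $\delta>0$ such that, for $1\le\mu\le\la$,
\begin{align}
\|f\|_{L_q(N)}&\ls(\la\mu)^{1/2}\mu^{-1/d}(\mu/\la)^{\delta}\|f\|_{\la,\mu},\label{cl}\\
\|f\|_{L_{\tilde q}(\dd N)}&\ls(\la\mu)^{1/2}\mu^{-1/(2r)}\la^{-\delta}\|f\|_{\la,\mu}.\label{tr}
\end{align}
\end{theorem}

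The proof uses a model operator. In this section and in \S\S5--7, $x\in\R$ is the normal variable, $z\in\R^\nu$, $\nu=d-2$, is the tangential variable, and $Z=(z,\zeta)\in\R^{2\nu}$. Note that $q=2+4/\nu$. Let $h>0$ be small, $p=-ih\dd_x$, $\cK=L_2(\R_x)$, and let $\Op$ be the Weyl $h$-quantization in $z$. Take a real function $b\in C_0^\infty(\R^{1+2\nu})$ with $\|\dd_\zeta^2b\|\le1$, and put
$$
B(x)=\Op b(x,\cdot),\qquad P=p^2-h^2\Delta_z+B(\bx),\qquad\text{where }\bx=x\text{ or }\bx=|x| .
$$

\begin{theorem}\label{tang}
For both choices of $\bx$ and every $\eps>0$,
$$
\|e^{-itP/h}f\|_{L_q([0,1]\times\R^\nu;\cK)}\ls h^{-1/q-\eps}\|f\| .
$$
\end{theorem}

Let $\cD=\dd_t+ih^{-1}P$. For a function $u(t,x,z)$, $t\in J$, let $\|u\|_2$ be its $L_2$ norm in all the variables, and set
$$
\|u\|_X^2=|J|^{-1}\|u\|_2^2+|J|\,\|\cD u\|_2^2,\qquad\|u\|_Y=h^{1/q}\|u\|_{L_q(J\times\R^\nu;\cK)} .
$$
We have $\sup_t\|u(t)\|\ls\|u\|_X$, so the restriction to a subinterval is bounded in $X$. Let $S(\ell)$ be the norm of the map $f\mapsto e^{-itP/h}f$ from $L_2$ to $Y$ for $J=[0,\ell]$. Theorem \ref{tang} says that $S(1)\ls h^{-\eps}$. Cut $J$ into intervals of length between $\ell'/2$ and $\ell'$, and apply Duhamel's formula on each. As $q\ge2$, we obtain
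\begin{equation}\label{cut}
\|u\|_Y\ls S(\ell')\big(\ell'^{-1/2}\|u\|_2+\ell'^{1/2}\|\cD u\|_2\big),\qquad0<\ell'\le|J| .
\end{equation}

Fix an even function $\chi\in C_0^\infty(-2,2)$, non-increasing on $\R_+$ and equal to $1$ on $[-1,1]$. Put $\psi(s)=\chi(s)-\chi(2s)$ for $s>0$ and $\psi(s)=0$ for $s\le0$. Fix also an even function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is smooth, non-negative and supported in $[-1/4,1/4]$. Then $\chi\ls|\varphi|$.

\begin{lemma}\label{flux}
Let $\theta>0$, and let $v$ have spectrum, with respect to $p$, in one of the intervals $\pm[\theta/2,2\theta]$. Then for every $x_0$
$$
\int_J\big(\|v(t,x_0,\cdot)\|^2+\theta^{-2}\|pv(t,x_0,\cdot)\|^2\big)\,dt\ls\theta^{-1}\|v\|_X^2 .
$$
\end{lemma}

\begin{proof}
Put $\eta=h/\theta$ and $\phi=\varphi((x-x_0)/\eta)$. Let $g(x)$ be a bounded primitive of $\phi^2/\eta$. Then $ih^{-1}[P,g]=2\eta^{-1}\phi p\phi$, and $\phi v$ has spectrum in $\pm[\theta/4,3\theta]$. Integration of $\dd_t(gv,v)$ gives $\theta\eta^{-1}\|\phi v\|_2^2\ls\|v\|_X^2$. It remains to apply Bernstein's inequality in $x$ to $\phi v$.
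\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
Let $h=1/\la$ be small and $\|f\|_{\la,\mu}=1$. By elliptic regularity, $\|\nabla^jf\|\ls\la^j$ for $j\le2$. Thus we may use a partition of unity, independent of the normal variable near $\dd N$, and discard first order terms. In interior charts we use \eqref{sogge}. In a small boundary normal chart, extend $f$ to $x<0$ as an odd or even function. We get a compactly supported $f\in H^2(\R^{d-1})$ with
$$
\|(\mathcal P-1)f\|\ls h\mu,\qquad\mathcal P=p^2-h^2\sum\dd_{z_i}g^{ij}(|x|,z)\dd_{z_j},
$$
where the functions $g^{ij}-\delta^{ij}\in C_0^\infty$ are uniformly small.

Put $f_0=\chi(h|D|/4)f$, where $D=-i\nabla_{x,z}$. The coefficients of $\mathcal P$ are Lipschitz, so $\|(\mathcal P-1)f_0\|\ls h\mu$. By ellipticity, $\|(1+h^2|D|^2)(f-f_0)\|\ls h\mu$. The Sobolev theorems give
$$
\|f-f_0\|_{L_q}\ls\mu\la^{-1/d},\qquad\|(f-f_0)(0,\cdot)\|_{L_{\tilde q}}\ls\mu\la^{-1/2+(d-2)/(2r)} .
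$$
These bounds agree with \eqref{cl} and, since $r>d-1$, with \eqref{tr}. Take $b=\chi(|\zeta|/10)\sum(g^{ij}-\delta^{ij})\zeta_i\zeta_j$ and $\bx=|x|$. Then $\|(P-1)f_0\|\ls h\mu$.

Apply Theorem \ref{tang} and \eqref{cut} to $e^{-it/h}g$ on an interval of length $1/\mu'$, $\mu'\ge1$:
\begin{equation}\label{stat}
\|g\|_{L_q(\R^\nu;\cK)}\ls h^{-\eps}(\la\mu')^{1/q}\big(\|g\|+(h\mu')^{-1}\|(P-1)g\|\big).
\end{equation}
For $0<\theta\ls1$, let $f_\theta=\psi(\pm p/\theta)f_0$. Since $B(|x|)$ is Lipschitz in $x$, we have $\|(P-1)f_\theta\|\ls h(\mu+\theta^{-1})$. Lemma \ref{flux} on an interval of length $(\mu+\theta^{-1})^{-1}$ gives
\begin{equation}\label{sflux}
\|f_\theta(x_0,\cdot)\|+\|pf_\theta(x_0,\cdot)\|\ls\mu^{1/2}\theta^{-1},\qquad x_0\in\R .
\end{equation}

\emph{Proof of \eqref{cl} for $\mu\ge\la^{1/2}$.} Use a partition of unity on cubes of side $1/\mu$, and freeze the coefficients on each cube. The resulting error in $(\Delta+\la^2)f$ is $O(\la^2/\mu+\la\mu)=O(\la\mu)$ in the square sum over the cubes. After a linear change of variables, \eqref{sogge} for a flat torus applies to each piece. Summation gives \eqref{sogge} for $f$.

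\emph{Proof of \eqref{cl} for $\mu\le\la^{1/2}$.} We need to gain a power of $h$ over $F=(\la\mu)^{1/q}\la^{1/d}$. Put $\eta=h^{1/(2d)}/\mu$ and $\theta_0=h^{1/(4d^2)}$. On each side of $x=0$ the coefficients are smooth. So \eqref{sogge}, with $1/\eta$ in place of $\mu$, gives
$$
\|(1-\chi(x/\eta))f\|_{L_q}\ls\la^{1/q}\eta^{-1/2}\le h^{1/(4d)}F .
$$
By Bernstein's inequality in $x$ and \eqref{stat},
$$
\|\chi(p/\theta_0)f_0\|_{L_q}\ls h^{-\eps}\theta_0^{1/d}F .
$$
There remain $O(\log\la)$ terms $\chi(x/\eta)f_\theta$ with $\theta_0\le\theta\ls1$. Each is dominated pointwise by $g=\varphi(x/\eta)f_\theta$. By \eqref{sflux},
$$
\|g\|+\eta h^{-1}\|(P-1)g\|\ls(\eta\mu)^{1/2}\theta_0^{-1}.
$$
The function $g$ has spectrum in $|p|\ls1$. Bernstein's inequality and \eqref{stat} with $\mu'=1/\eta$ yield
$$
\|g\|_{L_q}\ls h^{-\eps}(\eta\mu)^{1/d}\theta_0^{-1}F=h^{1/(4d^2)-\eps}F .
$$

\emph{Proof of \eqref{tr}.} Split $f_0$ into the pieces $f_\theta$ with dyadic $\theta$, $h^{1/3}<\theta\ls1$, and the piece $\chi(p/\theta)f_0$ with $\theta=h^{1/3}$. The trace $g$ of each piece at $x=0$ satisfies
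$$
\|g\|_{L_2}\ls\mu^{1/2}\theta^{-1},\qquad\|g\|_{L_q}\ls h^{-\eps}(\la\theta)^{1/2}(\la\mu)^{1/q}.
$$
The first bound is \eqref{sflux}, or Bernstein's inequality for the lowest piece. The second follows from Bernstein's inequality and \eqref{stat} for $f_0$. By H\"older's inequality with $s=d/(2r)<1$,
$$
\|g\|_{L_{\tilde q}}\ls h^{-\eps}(\la\mu)^{1/2}\mu^{-1/(2r)}\cdot(\la^{-1/2}\theta^{-1})^{1-s}(\theta^{1/2}\la^{1/q})^s .
$$
The last product is monotone in $\theta$. At $\theta=1$ it equals $\la^{(d-1)/(2r)-1/2}$, and at $\theta=h^{1/3}$ it equals $\la^{(d-2)/(4r)-1/6}$. Both exponents are negative by \eqref{sig}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Let $\tau>0$; the other sign is treated in the same way. Denote by $H(\tau)$ the operator in Theorem \ref{t3}, and by $H_0(\tau)$ the same operator with $V=0$, $\sigma=0$. Let $\varkappa_j$, $\varphi_j$ be the eigenvalues and eigenfunctions of $-\Delta$ on $M$. For $n$ in the dual lattice, put
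$$
s_n=\langle n,b_1\rangle+\pi\in\pi+2\pi\Z,\qquad\varkappa_{j,n}=\varkappa_j+|n^\perp+\xi|^2,
$$
where $n^\perp$ is the component of $n$ orthogonal to $b_1$. The operator $H_0(\tau)$ is diagonal in the basis $\varphi_j(x)e^{i\langle n,y\rangle}$, with eigenvalues $e_{j,n}=\varkappa_{j,n}+(s_n+i\tau)^2$. Write $[u]=\||H_0(\tau)|^{1/2}u\|$. As $|e_{j,n}|\ge2\pi\tau$, we have
\begin{equation}\label{easy}
[u]^2\ge2\pi\tau\|u\|^2 .
\end{equation}

\begin{theorem}\label{lq}
There is $\delta>0$ such that, for large $\tau$ and all $u$ in the form domain,
$$
\|u\|_{L_{q,2}(M\times\T)}\ls[u],\qquad\|u\|_{L_{\tilde q}(\dd M\times\T)}\ls\tau^{-\delta}[u].
$$
\end{theorem}

\begin{proof}
Put $\varrho_{j,n}=|s_n|+\tau^{-1}|\varkappa_{j,n}-\tau^2|$. Comparing the real and imaginary parts of $e_{j,n}$, we find
$$
|e_{j,n}|\gtrsim\tau\varrho_{j,n}\quad\text{if }\varrho_{j,n}\le\tau,\qquad
|e_{j,n}|\gtrsim\varkappa_{j,n}+s_n^2+\tau^2\quad\text{if }\varrho_{j,n}>\tau .
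$$
The part $u'$ of $u$ with $\varrho_{j,n}>\tau$ satisfies $\|u'\|_{H^1}+\tau\|u'\|\ls[u]$. For this part the claim follows from the embedding $H^1\subset L_{q,2}$ and from the boundedness of the trace map $H^{1-\delta}\to L_{\tilde q}$, which holds for small $\delta$ because $r>d-1$.

For $\mu=2^{-i}\tau\ge\pi$, $i\ge0$, let $u_\mu$ be the part with $\mu/2<\varrho_{j,n}\le\mu$. Then $\|u_\mu\|\ls(\tau\mu)^{-1/2}[u]$. Write $y=sb_1+y^\perp$. Take $\phi\in C_0^\infty(b_1^\perp)$ equal to $1$ on the projection of $\Omega$, and set
$$
f_s(x,y^\perp)=\phi(y^\perp)e^{i\langle\xi,y^\perp\rangle}u_\mu(x,sb_1+y^\perp).
$$
We regard $f_s$ as a function on the product $N$ of $M$ and a large flat $(m-1)$-dimensional torus; for $m=1$, $N=M$. Since $|\varkappa_{j,n}-\tau^2|\le\tau\mu$, we have $\int_0^1\|f_s\|_{\tau,\mu}^2\,ds\ls\|u_\mu\|^2$. In the variable $s$, the function $f_s$ is a $1$-periodic trigonometric polynomial of degree $O(\mu)$. The inequalities of Bernstein and Minkowski, together with \eqref{cl} and \eqref{tr}, give
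\begin{gather*}
\|u_\mu\|_{L_q}\ls\mu^{1/d}\Big(\int_0^1\|f_s\|^2_{L_q(N)}\,ds\Big)^{1/2}\ls(\mu/\tau)^\delta[u],\\
\|u_\mu\|_{L_{\tilde q}(\dd M\times\T)}\ls\mu^{1/(2r)}\Big(\int_0^1\|f_s\|^2_{L_{\tilde q}(\dd N)}\,ds\Big)^{1/2}\ls\tau^{-\delta}[u].
\end{gather*}
There are $O(\log\tau)$ values of $\mu$, so the trace estimate follows.

The function $u_\mu$ lies in the spectral subspace $[0,C\tau^2]$ of $-\Delta$ on $M\times\T$, whence $\|u_\mu\|_{L_\infty}\ls\tau^{d/2}\|u_\mu\|$. By H\"older's inequality and real interpolation, for fixed $0<\vartheta<1$,
$$
\|u_\mu\|_{L_{q,2}}\ls\|u_\mu\|_{L_q}^{1-\vartheta}\big(\|u_\mu\|^{2/q}\|u_\mu\|_{L_\infty}^{1-2/q}\big)^\vartheta\ls(\mu/\tau)^{\delta(1-\vartheta)-\vartheta/2}[u].
$$
For small $\vartheta$ the sum over $\mu$ is $O([u])$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t3}.}
Let $u$ belong to the domain of $H(\tau)$. As in \cite{FK}, let $v$ be obtained by multiplying the Fourier coefficients of $u$ by $e_{j,n}/|e_{j,n}|$. Then $\|v\|=\|u\|$, $[v]=[u]$, and the form of $H_0(\tau)$ takes the value $[u]^2$ at $(u,v)$. Given $\eps>0$, write $V-\la_0=V_1+V_2$ with $\|V_1\|_{L_{d/2,\infty}}\le\eps$ and $V_2$ bounded. H\"older's inequality in Lorentz spaces, Theorem \ref{lq} and \eqref{easy} give
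$$
\big|((H(\tau)-\la_0)u,v)\big|\ge\big(1-C\eps-\tau^{-1}\|V_2\|_{L_\infty}-C\tau^{-2\delta}\|\sigma\|_{L_r}\big)[u]^2,
$$
with $C$ independent of $\eps$. For small $\eps$ and large $\tau$ the right-hand side is at least $\pi\tau\|u\|^2$. Since $H(\tau)$ has compact resolvent, the theorem follows. \qed

\section{Localization to tubes}

We argue by contradiction, and suppose that Theorem \ref{tang} fails for some $P$. Put
$$
F(a)=\limsup_{h\to0}\frac{\log S(h^a)}{\log(1/h)},\qquad0\le a\le1 .
$$
On an interval of length $h$ the term $B(\bx)$ is a bounded perturbation in Duhamel's formula. So the Strichartz estimate for $\Delta_z$ in $\R^\nu$ gives $S(h)\ls1$. Thus $F(1)\le0<F(0)$. The function $F$ is non-increasing, and it is Lipschitz by \eqref{cut}. Choose $\gamma\in(0,F(0))$, and let $a\in(0,1)$ be the largest point with $F(a)=\gamma$. From now on
$$
\ell=h^a,
$$
and all time intervals $J$ satisfy $|J|\le\ell$.

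A family of quantities is called \emph{subcritical} if it is bounded by $Ch^{-\gamma+\delta}$ for small $h$, with the same $C,\delta>0$ for the whole family. By the choice of $a$,
\begin{equation}\label{short}
S(h^\eps\ell)\ \text{ is subcritical for every }\eps>0 .
\end{equation}
A subcritical quantity stays subcritical after multiplication by a power of $\log(1/h)$. We shall prove that $S(\ell)$ is subcritical, which contradicts $F(a)=\gamma$.

A \emph{tube} is a quadruple $T=(J,\bar x,\bar Z,\alpha)$. Here $0<\alpha\le1$, $\bar x(t)$ is a Lipschitz function on $J$, and $\bar Z(t)$ is a trajectory of the Hamiltonian $|\zeta|^2+b(\bar x(t),Z)$. With $\hat Z=(z,-ih\nabla_z)$, put
$$
\|u\|_T^2=\|u\|_X^2+\alpha^{-2}|J|^{-1}\big(\|(\bx-\bar x)u\|_2^2+\|(\hat Z-\bar Z)u\|_2^2\big).
$$
Let $S(T)$ be the best constant in $\|u\|_Y\le S(T)\|u\|_T$. A class of tubes is subcritical if the numbers $S(T)$ are. In commutator computations we may assume that $u$ takes values in $H^2$: indeed, $(1+iP/n)^{-1}u\to u$ in this norm as $n\to\infty$.

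We use the standard Weyl calculus \cite{Zw}. In particular, Taylor's formula and the Calder\'on--Vaillancourt theorem give
\begin{equation}\label{mom}
\|(\Op c-c(\bar Z))f\|\ls\|(\hat Z-\bar Z)f\|+h\|f\|
\end{equation}
for $c$ bounded with all its derivatives. Call a tube \emph{thin} if $\alpha^2|J|\le h^{1-\gamma}$.

\begin{lemma}\label{thin}
The class of thin tubes is subcritical.
\end{lemma}

\begin{proof}
Apply the Gagliardo--Nirenberg inequality in $z$ to $\|u(t,\cdot,z)\|_\cK$. If $\bar Z=(\bar z,\bar\zeta)$, this gives
$$
\|u\|_Y^q\ls h\sup_t\|u(t)\|^{q-2}\,\|(\nabla_z-i\bar\zeta/h)u\|_2^2\ls\alpha^2|J|h^{-1}\|u\|_T^q .
$$
So $S(T)\ls h^{-\gamma/q}$.
\end{proof}

Next we introduce wave packets. Let $(h/|J|)^{1/2}\le\beta\le1$. Consider a Hamiltonian $|\zeta|^2+c(t,Z)$, with $c$ continuous in $t$ and bounded with all its $Z$-derivatives. Let $Z_w(t)=(z_w,\zeta_w)$ be its trajectory issuing from $w\in\R^{2\nu}$ at the left endpoint of $J$. Let $dw$ be the Lebesgue measure divided by $(\beta^2|J|)^\nu$. Fix a real $\mathsf a\in C_0^\infty(\R^{2\nu})$ with $\|\mathsf a\|=1$, and put
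$$
A_w(t)=\Op\mathsf a(\tilde Z),\qquad\tilde Z=\Big(\frac{z-z_w(t)}{\beta|J|},\frac{\zeta-\zeta_w(t)}{\beta}\Big).
$$
A family $E_w$ is called \emph{admissible} if $\int(\|E_wf\|^2+\|E_w^*f\|^2)\,dw\ls\|f\|^2$. In that case also $\|\int E_wf_w\,dw\|^2\ls\int\|f_w\|^2dw$.

\begin{lemma}\label{pack}
We have $\int A_w^2\,dw=I$. Let $c_1(Z)$ be bounded with all its derivatives. The following families are admissible, uniformly in $t$:
\begin{gather*}
|J|\big(\dd_tA_w+ih^{-1}[\Op(|\zeta|^2+c),A_w]\big),\qquad\beta|J|h^{-1}[\Op c_1,A_w],\\
(\beta|J|)^{-1}(z-z_w)A_w,\qquad\beta^{-1}(\hat Z-Z_w)A_w,\qquad\beta h^{-1}[z,A_w].
\end{gather*}
\end{lemma}

\begin{proof}
In the variables $\tilde Z$ the semiclassical parameter is $\tilde h=h/(\beta^2|J|)\le1$. The map $w\mapsto Z_w(t)$ preserves measure. Hence the symbol of $\int A_w^2\,dw$ is the constant $\int\mathsf a\#\mathsf a=\int\mathsf a^2=1$. For the same reason, any family whose symbols are bounded in the Schwartz class in $\tilde Z$ is admissible: apply the Calder\'on--Vaillancourt theorem to the $L_2(dw)$-valued symbol.

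All the listed families are of this kind. For the last three this is immediate. For the second, the $\tilde Z$-derivatives of $c_1$ of positive order are $O(\beta)$, so the commutator is $\tilde h\beta$ times such a family. For the first, expand the Hamiltonian at $Z_w(t)$. The commutator with the affine part cancels $\dd_tA_w$. The remainder is $\beta^2\tilde c(\tilde Z)$, where $\tilde c$ vanishes to second order at $0$ and has bounded derivatives of all orders $\ge2$. It contributes $i\tilde h^{-1}[\Op\tilde c,A_w]$.
\end{proof}

The next lemma passes from localization in $x$ to localization in $Z$. Put
$$
\|u\|_{\bar x,\beta}=\|u\|_X+\beta^{-1}|J|^{-1/2}\|(\bx-\bar x)u\|_2 .
$$

\begin{lemma}\label{dec}
Let $(h/|J|)^{1/2}\le\beta\le1$, let $A_w$ correspond to $c=b(\bar x(t),\cdot)$, and let $T_w=(J,\bar x,Z_w,\beta)$. For a measurable $\cN\subset\R^{2\nu}$ put $u_\cN=\int_\cN A_w^2u\,dw$. Then $\|u_\cN\|_X\ls\|u\|_{\bar x,\beta}$. If the tubes $T_w$, $w\in\cN$, belong to a fixed subcritical class, then $\|u_\cN\|_Y/\|u\|_{\bar x,\beta}$ is subcritical.
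\end{lemma}

\begin{proof}
We can write $b(\bx,Z)-b(\bar x,Z)=(\bx-\bar x)c_1$, where $c_1$ is uniformly bounded with all its $Z$-derivatives. By Lemma \ref{pack}, for every fixed $t$ and $x$,
$$
[\cD,A_w]=|J|^{-1}E_w+(\beta|J|)^{-1}(\bx-\bar x)E_w'
$$
with admissible $E_w$, $E'_w$. Therefore $\int\|A_wu\|_{T_w}^2dw\ls\|u\|^2_{\bar x,\beta}$. Let $\mathcal X$ be the Hilbert space of families $(u_w)_{w\in\cN}$ with the norm $(\int\|u_w\|^2_{T_w}dw)^{1/2}$. The same formula shows that the operator
$$
\cW(u_w)=\int_\cN A_wu_w\,dw
$$
is bounded from $\mathcal X$ to $X$. This gives the first claim. For the second, we estimate $\cW$ as an operator from $\mathcal X$ to $Y$.

Cut $J$ into intervals $J_i$ of length $\rho|J|$, where $1/\rho$ is an integer. For $f\in Y^*$ let $f_i$ be its restriction to $J_i$. By \eqref{cut}, $\|\cW^*f_i\|\ls S(\rho\ell)\|f_i\|_{Y^*}$. Since $q'\le2$,
\begin{equation}\label{near}
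\sum_{|i-j|\le1}|(\cW^*f_i,\cW^*f_j)|\ls S(\rho\ell)^2\|f\|_{Y^*}^2 .
\end{equation}
For $|i-j|>1$ we claim that
\begin{equation}\label{bil}
\int\|A_wf_i\|_{L_s}\|A_wf_j\|_{L_s}\,dw\ls\rho^{-\nu}\|f_i\|_{L_s}\|f_j\|_{L_s},\qquad1\le s\le2,
\end{equation}
where $L_s=L_s(J\times\R^\nu;\cK)$. For $s=2$ this follows from $\int A_w^2\,dw=I$. For $s=1$, the kernel of $A_w$ satisfies
$$
\int|A_w(t;z',z)|\,dz'\ls g\Big(\frac{z-z_w(t)}{\beta|J|}\Big),\qquad g(z)=(1+|z|)^{-\nu-1}.
$$
The variational equations and $\|\dd_\zeta^2b\|\le1$ show that
$$
\big\|\dd z(t')/\dd\zeta(t)-2(t'-t)I\big\|\le\tfrac32|t'-t| .
$$
So the map $w\mapsto(z_w(t),z_w(t'))$ is injective, with Jacobian $\gtrsim|t-t'|^\nu$. Hence
$$
\int g\Big(\frac{z-z_w(t)}{\beta|J|}\Big)g\Big(\frac{z'-z_w(t')}{\beta|J|}\Big)dw\ls\Big(\frac{|J|}{|t-t'|}\Big)^\nu\le\rho^{-\nu},\qquad t\in J_i,\ t'\in J_j,
$$
which is \eqref{bil} for $s=1$. The general case follows by complex interpolation of the bilinear map $(f_i,f_j)\mapsto A_wf_i\otimes A_wf_j$, with values in $L_1(dw;L_s((J\times\R^\nu)^2;\cK\otimes\cK))$.

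The $w$-component of $\cW^*f_i$ has norm at most $S(T_w)\|A_wf_i\|_{Y^*}$. So \eqref{near} and \eqref{bil} with $s=q'$ give
$$
\|\cW\|^2_{\mathcal X\to Y}\ls S(\rho\ell)^2+\rho^{-\nu-2}\sup_{w\in\cN}S(T_w)^2 .
$$
Take $\rho\asymp h^\eps$, with $\eps$ so small that the second term is the square of a subcritical quantity. For the first term use \eqref{short}.
\end{proof}

We now pass from localization in $Z$ to localization in $x$. Let $\Pi(t)=(\Pi_\omega(t))$ be an operator from $\cK$ to $L_2(d\omega;\cK)$, where $d\omega$ is some measure, and let $\bar x_\omega(t)$ be Lipschitz functions. Put $u_\omega=\Pi_\omega u$. By Minkowski's inequality,
\begin{equation}\label{mink}
\|\Pi u\|_Y^2\le\int\|u_\omega\|_Y^2\,d\omega .
\end{equation}

\begin{lemma}\label{nor}
Let $T=(J,\bar x,\bar Z,\alpha)$ be a tube with $\alpha\ge h$. Suppose that for almost all $t$
\begin{equation}\label{Pi}
\|\Pi\|+|J|\,\big\|\dd_t\Pi+ih^{-1}[p^2+b(\bx,\bar Z),\Pi]\big\|+\frac{\alpha}{h}\|[\bx,\Pi]\|+\frac{\|(\bx-\bar x_\omega)\Pi\|}{\alpha|J|}\le\Theta .
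\end{equation}
Then $\int\|u_\omega\|^2_{\bar x_\omega,\beta}\,d\omega\ls\Theta^2\|u\|_T^2$ for all $\beta\ge\alpha|J|$. If $\alpha=1$, then $\|u\|_T$ can be replaced by $\|u\|_X$.
\end{lemma}

\begin{proof}
The only term not covered by \eqref{Pi} is $h^{-1}[B(\bx)-b(\bx,\bar Z),\Pi]u$. Take the Fourier transform of $b$ in its first variable:
$$
B(\bx)-b(\bx,\bar Z)=\int e^{is\bx}\big(\Op\hat b(s,\cdot)-\hat b(s,\bar Z)\big)\,ds .
$$
The second factor commutes with $\Pi$ and decays rapidly in $s$, while $\|[e^{is\bx},\Pi]\|\le|s|\,\|[\bx,\Pi]\|$. By \eqref{mom}, the term in question has $L_2$ norm $\ls\Theta|J|^{1/2}\|u\|_T$. For $\alpha=1$, use the boundedness of the second factor instead of \eqref{mom}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{tang}, the case $\bx=x$.}
We show by downward induction on $j\ge0$ that the tubes with $\alpha\le\ell^j$ form a subcritical class. For large $j$ they are thin.

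Let $T$ be a tube which is not thin, with $\alpha\le\ell^j$. Apply Lemma \ref{pack} in one dimension, with $\beta=\alpha$, to the operator $p^2+b(x,\bar Z(t))$. The resulting packets form an isometry $\Pi$ which satisfies \eqref{Pi} with $\Theta\ls1$; the functions $\bar x_\omega$ are the positions of their centres. Apply Lemma \ref{dec} to each $u_\omega$ with $\cN=\R^{2\nu}$ and
\begin{equation}\label{newb}
\beta=\max\big(\alpha|J|,(h/|J|)^{1/2}\big).
\end{equation}
The new tubes are either thin or have $\beta\le\ell^{j+1}$. Now \eqref{mink} and Lemma \ref{nor} complete the induction step.

The same step with $|J|=\ell$, $\alpha=1$ and any $\bar Z$ applies to every $u\in X$. It shows that $S(\ell)$ is subcritical, a contradiction. \qed

\section{Transversal, diffractive and gliding waves}

From now on $\bx=|x|$, and $\gamma$, $a$, $\ell$ refer to this operator. Theorem \ref{tang} is already proved for the operators $P_\pm$ with the symbols $b(\pm x,Z)$. The normal force at the boundary is described by
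$$
\kappa(Z)=\dd_xb(0,Z).
$$
For $K>0$ put
$$
\|u\|_K=\|u\|_X+K^{-1}|J|^{-1/2}\big(\|(\Op\kappa)u\|_2+\|\min(|x|,1)u\|_2\big).
$$
By \eqref{mom}, $\|u\|_K\ls\|u\|_T$ if the tube $T$ satisfies $|\kappa(\bar Z)|+|\bar x|+\alpha+h\ls K$.

\begin{lemma}\label{trans}
Let $0<\rho\le1$, $\theta=\rho K|J|$, $\eta=\theta^2/K$, and suppose that $\theta\eta\ge h$. Put $Q=\chi(x/\eta)\chi(p/\theta)$. Then
$$
\|Qu\|_X\ls\rho^{-1}\|u\|_K,\qquad\|(1-Q)u\|_Y\ls h^{-\eps}\rho^{-1}\|u\|_K .
$$
\end{lemma}

\begin{proof}
Let $\|u\|_K=1$. Note that $h/\theta\le\eta\le\min(K,\theta|J|)$. Since $B'(s)=\Op\kappa+O(\min(|s|,1))$,
$$
\|(B(|x|)-B(|x'|))f\|\ls|x-x'|\Big(\|(\Op\kappa)f\|+\big(\min(|x'|,1)+|x-x'|\big)\|f\|\Big).
$$
Young's inequality gives, for $g\in C_0^\infty$ and $\theta'\ge\theta$,
\begin{equation}\label{comm}
|J|^{1/2}\|[\cD,g(p/\theta')]u\|_2\ls K|J|/\theta' .
\end{equation}
So $v=\chi(p/\theta)u$ satisfies $\|v\|_X\ls\rho^{-1}$, and $|J|^{-1/2}\|v\|_2\ls1$. The commutator of $\cD$ with $\chi(x/\eta)$ has norm $O(\theta/\eta)=O((\rho|J|)^{-1})$ on functions with $|p|\le2\theta$. This proves the bound for $Qu$. It also proves the bound for $(1-\chi(x/\eta))v$, because $P=P_\pm$ for $\pm x>0$.

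It remains to consider $u_j=\psi(\pm p/\theta_j)u$, $\theta_j=2^j\theta$, $j\ge1$. Put $M_j=\|u_j\|_X+K|J|/\theta_j$. By \eqref{comm}, $\sum M_j^2\ls\rho^{-2}$. The $u_j$ are almost orthogonal in $\cK$, so it suffices to prove that $\|u_j\|_Y\ls h^{-\eps}M_j$.

Suppose that $\theta_j>h^{-2}$. The difference $P-P_+$ is bounded and vanishes for large $|x|$. By Lemma \ref{flux}, $h^{-1}\|(P-P_+)u_j\|_2\ls M_j$, and we apply the estimate for $P_+$.

Suppose that $\theta_j\le h^{-2}$. Take a dyadic partition of unity in $x$ with scales $\eta'$ between $h/\theta_j$ and $\theta_j|J|$. It consists of one function supported in $|x|\ls h/\theta_j$, of $O(\log(1/h))$ functions supported in $\pm x\asymp\eta'$, and of two functions equal to $1$ for $\pm x\gg\theta_j|J|$. Let $\phi$ be one of them, and put $\ell'=\eta'/\theta_j\le|J|$. Lemma \ref{flux} gives
$$
\ell'^{-1/2}\|\phi u_j\|_2+\ell'^{1/2}\|\cD(\phi u_j)\|_2\ls M_j ;
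$$
for the two outer functions $\ell'=|J|$ and the first term is bounded trivially. For all functions but the central one, $P$ can be replaced by $P_+$ or $P_-$. For the central one,
$$
h^{-1}\|(P-P_+)\phi u_j\|_2\ls\theta_j^{-1}\big(\|(\Op\kappa)u\|_2+h\theta_j^{-1}\|u\|_2\big)\ls|J|^{-1/2}M_j .
$$
It remains to apply \eqref{cut} for $P_\pm$.
\end{proof}

In the rest of this section we deal with tubes which are not thin and satisfy $\alpha\le K|J|$. We use the rescaling
\begin{equation}\label{resc}
t=t_0+|J|t',\qquad x=K|J|^2x',\qquad\hbar=\frac{h}{K^2|J|^3}\le\frac h{\alpha^2|J|}\le h^\gamma .
\end{equation}
Dropping the primes, we have $t\in[0,1]$ and $p=-i\hbar\dd_x$. The operator $|J|\cD$ becomes
$$
\dd_t+i\hbar^{-1}\Big(p^2+(K|J|)^{-2}\big(B(K|J|^2|x|)-h^2\Delta_z\big)\Big),
$$
which we again denote by $\cD$, and $Q$ becomes $\chi(x/\rho^2)\chi(p/\rho)$.

A tube is called \emph{diffractive} if $\bar x=0$ and, for some $K$, we have $\alpha\le K|J|$ and $-2K\le\kappa(\bar Z(t))\le-K/2$ on $J$.

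\begin{lemma}\label{diff}
The class of diffractive tubes is subcritical.
\end{lemma}

\begin{proof}
Let $T$ be not thin, $\|u\|_T=1$, and rescale by \eqref{resc}. Put
$$
\rho=h^{\min(a,\gamma)/10},\qquad s=p/\rho,\qquad R=(1+s^2)^{-1},\qquad v=Ru .
$$
The contribution of $(1-Q)u$ is subcritical by Lemma \ref{trans}. Also $\|Qu\|_Y\ls\|v\|_Y$. By \eqref{cut} and \eqref{short}, it suffices to prove that
\begin{equation}\label{goal}
\rho^{-1/2}\|v\|_2+\rho^{1/2}\|\cD v\|_2\ls1 .
\end{equation}
Apart from terms acting only in $z$, the Hamiltonian is $p^2-k(t)|x|+G(x)$, where $k=-\kappa(\bar Z)/K\in[1/2,2]$ and
$$
\|G'(x)f\|\ls K^{-1}\|(\Op\kappa-\kappa(\bar Z))f\|+|J|^2|x|\,\|f\| .
$$
We have $\alpha/K\le\ell$. So \eqref{mom}, the definition of $\|u\|_T$ and the kernel estimate used for \eqref{comm} give
\begin{equation}\label{G}
\|G'v\|_2\ls\ell\le\rho,\qquad\hbar^{-1}\big(\|[G,R]u\|_2+\|[G,\arctan s]u\|_2\big)\ls\ell/\rho\le1 .
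\end{equation}

\emph{Step 1.} Put $g_1=\tanh(x/\rho^2)$, $g_2=1/\cosh(x/\rho^2)$ and $\cM=g_1\arctan s$. Write $\equiv$ for equality modulo operators of norm $O(\hbar\rho^{-3})$. Then
$$
i\rho\hbar^{-1}[p^2,\cM]\equiv2g_2^2\,s\arctan s,\qquad i\rho\hbar^{-1}[-|x|,\cM]\equiv|g_1|R .
$$
To see the second relation, note that the kernel of its left-hand side is the kernel of $R$ multiplied by
$$
g_1(x)\frac{|x|-|x'|}{x-x'}=|g_1(x)|+O(|x-x'|/\rho^2).
$$
In the sense of $\equiv$, the function $g_2$ commutes with $s\arctan s$, and both $g_2$ and $|g_1|$ commute with $R$ and $sR$. Since $R=R^2+(sR)^2$ and $s\arctan s\ge(sR)^2$,
\begin{gather*}
g_2^2\,s\arctan s\equiv g_2(s\arctan s)g_2\ge g_2(sR)^2g_2\equiv sR\,g_2^2\,sR,\\
|g_1|R\equiv R|g_1|R+sR|g_1|sR\ge sR\,g_1^2\,sR .
\end{gather*}
Now integrate $\dd_t\re(\cM u,u)$, and use $g_1^2+g_2^2=1$, \eqref{G} and $\hbar\le\rho^4$. The result is
\begin{equation}\label{ann}
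\|sRu\|_2^2\ls\rho .
\end{equation}
The commutator $\rho\hbar^{-1}[|x|,R]$ equals $R(s\sgn x+(\sgn x)s)R$ up to a unimodular factor. Hence
\begin{equation}\label{Dv}
\|\cD v\|_2\ls\rho^{-1}\|v\|_2+\rho^{-1/2}.
\end{equation}

\emph{Step 2.} Put $g_0=\tanh(x/\eta_0)$, $\eta_0=C_1\hbar^{2/3}$, and $\cM_0=\frac12(g_0p+pg_0)$. Then
$$
i\hbar^{-1}[p^2-k|x|,\cM_0]=2pg_0'p+k|g_0|-\tfrac12\hbar^2g_0''' .
$$
For $|x|\le\eta_0$ we have $g_0'\gtrsim1/\eta_0$ and $|g_0|\gtrsim|x|/\eta_0$. On this interval the integral of $|pf|^2+|x||f|^2$ is at least $c\hbar^{2/3}$ times the integral of $|f|^2$, by the Poincar\'e inequality. Elsewhere $|g_0|\gtrsim1$. So the commutator is bounded from below by $cC_1^{-1}-CC_1^{-3}$, which is positive for a large fixed $C_1$.

Since $\hbar^{1/3}\le\rho^2$, we have $|(\cM_0v,v)|\ls\rho$ for every $t$, and $\|\cM_0v\|_2\ls\rho^{3/2}$ by \eqref{ann}. Integrating $\dd_t(\cM_0v,v)$ and using \eqref{G} and \eqref{Dv}, we get $\|v\|_2^2\ls\rho+\rho^{1/2}\|v\|_2$. Together with \eqref{Dv} this proves \eqref{goal}.
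\end{proof}

For $\kappa>0$ the waves are reflected many times. We shall need a replacement for the one-dimensional packets of \S5. It is built in the eigenbasis of the Airy operator
$$
\cA=p^2+|x|,\qquad p=-i\hbar\dd_x .
$$

\begin{lemma}\label{airy}
Let $s$ range over an interval of bounded length. Let $W(s,x)$ be real, even in $x$ and measurable in $s$, with
$$
|\dd_xW|\ls|x|,\qquad W=\sum_{j=2}^{j_0-1}c_j(s)|x|^j+O(\hbar|x|^{j_0}),\qquad|c_j|\ls1 .
$$
Fix $E_0\ge1$. For small $\hbar$ and $\hbar^{1/2}\le\beta\le1$ there are operators $\Pi(s)\colon\cK\to L_2(d\omega;\cK)$ and functions $\bar x_\omega(s)=O(1)$ such that
\begin{gather}
\|\Pi\|+|\dd_s\bar x_\omega|+\big\|\dd_s\Pi+i\hbar^{-1}[\cA+W,\Pi]\big\|+\frac\beta\hbar\|[|x|,\Pi]\|+\frac{\|(|x|-\bar x_\omega)\Pi\|}\beta\ls\log^2\frac1\hbar,\label{a1}\\
\|\mathbf 1_{[0,E_0]}(\cA)g\|\le C\|\Pi g\|+\tfrac14\|g\| .\label{a2}
\end{gather}
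\end{lemma}

\begin{proof}
We treat even and odd functions separately. In either subspace let $\cA e_k=E_ke_k$, $k\ge1$.

\emph{Step 1. Energy cutoffs.} Let $\hbar^{2/3}\le E\ls1$ and $R=E(\cA+E)^{-1}$. Clearly $\|pR\|\ls E^{1/2}$. Integration by parts gives
$$
\|\cA f\|^2=\|p^2f\|^2+\|xf\|^2+2\||x|^{1/2}pf\|^2-2\hbar^2|f(0)|^2,
$$
and $\hbar|f(0)|^2\ls\|f\|\,\|pf\|$. Hence $\|xR\|\ls E$. For a function $F(x)$ we have $[R,F]=i\hbar E^{-1}R(F'p+pF')R$. If $g\in C_0^\infty(\R)$, then $g(\cA/E)$ is a smooth function of $R$, and the Fourier inversion formula gives
\begin{equation}\label{en}
\|[|x|,g(\cA/E)]\|\ls\hbar E^{-1/2},\qquad\|[W,g(\cA/E)]\|\ls\hbar .
\end{equation}
So the single operator $\chi(\cA/\beta)$, with $\bar x=0$, satisfies \eqref{a1}. It will be one component of $\Pi$. The others correspond to the $O(\log(1/\hbar))$ values $E=2^j\beta\le4E_0$, $j\ge1$. Fix such an $E$, and put
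$$
k_0=E^{3/2}/\hbar\ge\hbar^{-1/4},\qquad\Lambda=E\hbar^{-1/2}\ge1,\qquad\text{so that}\quad\Lambda^2/k_0=E^{1/2}\ls1 .
$$

\emph{Step 2. Matrix elements.} We have $E_k=\hbar^{2/3}\varpi_k$, where $-\varpi_k$ are the zeros of $\operatorname{Ai}$ or of $\operatorname{Ai}'$. By the phase representation of Airy functions \cite[Ch.~11]{Ol}, $\varpi_k$ extends to a smooth function of large real $k$, with $\dd_k\varpi\asymp k^{-1/3}$ and $|\dd_k^i\varpi|\ls k^{2/3-i}$.

In this step take $\hbar=1$ and normalize $e_k$ on $\R_+$. Then $e_k'(0)^2+\varpi_ke_k(0)^2=1$, and we choose the signs so that $e_k(0),e'_k(0)\ge0$. Put $\delta=\varpi_k-\varpi_l$ and $\Sigma=\varpi_k+\varpi_l$. The product $y=e_ke_l$ satisfies
$$
y''''=(4x-2\Sigma)y''+6y'-\delta^2y,\qquad y'(0)=0,\qquad y'''(0)=2y(0).
$$
For the moments $M_j=\int_0^\infty x^jy\,dx$, $j\ge1$, integration by parts gives (cf.\ \cite{Go})
$$
\delta^2M_j=2j(2j-1)M_{j-1}-2j(j-1)\Sigma M_{j-2}-j(j-1)(j-2)(j-3)M_{j-4}-r_j .
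$$
For odd functions $r_1=2$ and $r_3=0$. For even functions $r_1=\Sigma(\varpi_k\varpi_l)^{-1/2}$ and $r_3=6(\varpi_k\varpi_l)^{-1/2}$. All other $r_j$ vanish.

Let $k,l\asymp k_0$ and $n=l-k\ne0$. Then $M_0=0$, $|n|\ls k_0$, and $\delta^{-2}=O(k_0^{2/3}n^{-2})$. By induction, $M_1=O(k_0^{2/3}n^{-2})$ and $M_j=O(k_0^{2j/3}n^{-4})$ for $j\ge2$. For $n=0$ we have $M_0=1$, and the recursion expresses $M_j$ as a polynomial in $\varpi_k^{\pm1}$ of size $O(k_0^{2j/3})$. In all cases, each derivative in $k$ at fixed $n$ gains a factor $k_0^{-1}$.

Return to general $\hbar$. Identify $e_k$ with the standard basis vectors of $\ell_2(\Z)$. Let $N$ be multiplication by $k$, and let $U$ be the shift $e_k\mapsto e_{k+1}$. We say that an operator \emph{has size} $(m_n)$ if it equals $\sum_nU^nf_n(N)$, where the $f_n$ are supported in $|k|\ls k_0$, vanish for $|n|\gg k_0$, and satisfy $|f_n^{(i)}|\le C_im_nk_0^{-i}$. Take $\psi_1\in C_0^\infty(0,\infty)$, $0\le\psi_1\le1$, equal to $1$ on $\operatorname{supp}\psi$. With $\Psi=\psi_1(\cA/E)$, define bounded operators in $\ell_2(\Z)$ by
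$$
\bX=\Psi|x|\Psi,\qquad\mathbf W=\sum_{j<j_0}c_j\Psi|x|^j\Psi,\qquad\mathbf A=\Psi\cA,\qquad\bH=\mathbf A+\mathbf W .
$$
We have shown that $\bX$ has size $E\langle n\rangle^{-2}$ and $\mathbf W$ has size $E^2\langle n\rangle^{-4}$, where $\langle n\rangle=1+|n|$. The operator $\mathbf A=\mathbf A(N)$ is diagonal, of size $E$. Moreover, $\|\Psi|x|^{j_0}\Psi\|\ls1$. Regard $\cJ=\psi(\cA/E)$ as an operator into $\ell_2(\Z)$. By \eqref{en},
\begin{equation}\label{int}
\|\cJ|x|-\bX\cJ\|\ls\hbar E^{-1/2},\qquad\|\cJ(\cA+W)-\bH\cJ\|\ls\hbar .
\end{equation}

\emph{Step 3. Stability.} Let $\mathsf C$ be a bounded operator from $\ell_2$ to $\ell_2$ or to $L_2(d\omega;\ell_2)$, and put
$$
\cL(\mathsf C)=\Lambda^{-1}\|[\mathsf C,N]\|+\Lambda\|[\mathsf C,U]\| .
$$
We have $\|[\mathsf C,U^n]\|\le|n|\,\|[\mathsf C,U]\|$ and $\|[\mathsf C,f(N)]\|\ls\|\widehat{f'}\|_{L_1}\|[\mathsf C,N]\|$. So, if $\mathbf F$ has size $(m_n)$,
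\begin{equation}\label{lip}
\|[\mathsf C,\mathbf F]\|\ls\Lambda^{-1}\cL(\mathsf C)\sum_nm_n(|n|+E^{1/2}).
\end{equation}
Let $\cV(s)$ be the unitary evolution generated by $\bH(s)/\hbar$, and let $\mathsf C(s)=\cV\mathsf C\cV^*$. For $O=N$ or $O=U$, the commutator $D_O=[\mathsf C(s),O]$ satisfies
$$
\dd_sD_O=-i\hbar^{-1}[\bH,D_O]-i\hbar^{-1}[[\bH,O],\mathsf C(s)].
$$
The operator $[\bH,N]$ has size $E^2\langle n\rangle^{-3}$. By \eqref{lip}, the last term for $O=N$ is $O(\Lambda\cL(\mathsf C(s)))$. Next, $[\bH,U]=[\mathbf W,U]+U\mathbf e$. Here $[\mathbf W,U]$ has size $E^2k_0^{-1}\langle n\rangle^{-4}$, and $\mathbf e=\mathbf A(N+1)-\mathbf A(N)$ is real and diagonal, of size $E/k_0$. Since $[U\mathbf e,\mathsf C(s)]=-D_U\mathbf e+U[\mathbf e,\mathsf C(s)]$, \eqref{lip} gives
$$
\dd_sD_U=-i\hbar^{-1}\bH D_U+i\hbar^{-1}D_U(\bH+\mathbf e)+O(\Lambda^{-1}\cL(\mathsf C(s))).
$$
Left and right multiplication by self-adjoint operators generates isometries. Thus Gronwall's inequality, followed by \eqref{lip} for $\bX$, yields
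\begin{equation}\label{stab}
\cL(\mathsf C(s))\ls\cL(\mathsf C),\qquad\|[\mathsf C(s),\bX]\|\ls\hbar^{1/2}\log(1/\hbar)\,\cL(\mathsf C).
\end{equation}

\emph{Step 4. The partition.} Write $U=e^{i\Phi}$. Let $f$ be a smooth bump on $\R$ of width $\beta E/\hbar\ge1$, and let $g$ be a smooth bump on the circle of width $\beta/E\le1$. Both are centred at $0$ and have $L_2$ norm $1$. For $\omega=(k,\vartheta)\in\R\times(\R/2\pi\Z)$ put
$$
\Pi^0_\omega=f(N-k)\,g(\Phi-\vartheta).
$$
Then $\Pi^0$ is an isometry. Using $Uf(N)=f(N-1)U$ and $[N,g(\Phi)]=-ig'(\Phi)$, we get
\begin{equation}\label{cell}
\cL(\Pi^0)\ls\hbar^{1/2}/\beta,\qquad\Lambda^{-1}\|(N-k)\Pi^0\|+\Lambda\|(U-e^{i\vartheta})\Pi^0\|\ls\beta\hbar^{-1/2}.
\end{equation}
By \eqref{stab}, the isometry $\Pi^0(s)=\cV\Pi^0\cV^*$ satisfies $\|[\Pi^0(s),\bX]\|\ls\hbar\beta^{-1}\log(1/\hbar)$.

Let $\phi_\omega\in\ell_2$ be a normalized bump of width $\Lambda$, centred at $k$ and modulated so that
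$$
\|(N-k)\phi_\omega\|\ls\Lambda,\qquad\|(U-e^{i\vartheta})\phi_\omega\|\ls\Lambda^{-1}.
$$
Put $\bar x_\omega(s)=(\bX\cV\phi_\omega,\cV\phi_\omega)$. Then $0\le\bar x_\omega\ls E$. Since $\cL(\bH)\ls\hbar^{1/2}$, \eqref{lip} gives $|\dd_s\bar x_\omega|\le\hbar^{-1}\|[\bH,\bX]\|\ls\log(1/\hbar)$. For a vector $v$, consider the rank one operator $\mathsf C=(\cdot,\phi_\omega)v$. We have $(\bX-\bar x_\omega)\cV v=[\bX,\mathsf C(s)]\cV\phi_\omega$. Therefore \eqref{stab} gives
$$
\|(\bX-\bar x_\omega)\cV v\|\ls\hbar^{1/2}\log(1/\hbar)\big(\|v\|+\Lambda^{-1}\|(N-k)v\|+\Lambda\|(U-e^{i\vartheta})v\|\big).
$$
Take $v$ of the form $\Pi^0_\omega v'$, integrate in $\omega$ and use \eqref{cell}. This shows that $\|(\bX-\bar x_\omega)\Pi^0(s)\|\ls\beta\log(1/\hbar)$.

The component of $\Pi$ corresponding to $E$ is $\cJ^*\Pi^0(s)\cJ$. By \eqref{int} and the bounds just proved, it satisfies \eqref{a1} with the first power of the logarithm; note that $\hbar E^{-1/2}\le\hbar/\beta\le\beta$. Finally, the commutator of $\Pi^0(s)$ with $\psi(E_N/E)$ is $O(\Lambda/k_0)=O(\hbar^{1/4})$ by \eqref{stab}. Hence
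$$
\|\cJ^*\Pi^0(s)\cJ g\|\ge\|\psi^2(\cA/E)g\|-C\hbar^{1/4}\|g\| .
$$
Taking the direct sum of all the components, we obtain \eqref{a1} and \eqref{a2}.
\end{proof}

Let $\kappa_1$, $\kappa_2$ be the first and second derivatives of $\kappa$ along the Hamiltonian flow of $|\zeta|^2+b(0,Z)$. A tube is called \emph{$C_0$-gliding} if, for some $K$ and all $t\in J$,
\begin{gather*}
C_0^{-1}K\le\kappa(\bar Z)\le C_0K,\qquad|\kappa_i(\bar Z)|\le C_0K|J|^{-i}\quad(i=1,2),\\
|\bar x|\le C_0K|J|^2,\qquad|\dd_t\bar x|\le C_0K,\qquad\alpha\le K|J| .
\end{gather*}

\begin{lemma}\label{glid}
For every $C_0$, the class of $C_0$-gliding tubes is subcritical.
\end{lemma}

\begin{proof}
We prove by downward induction on $j$ that, for every $C_0$, the $C_0$-gliding tubes with $\alpha\le\ell^j$ form a subcritical class. For large $j$ they are thin. Let $T$ be such a tube which is not thin, and let $\|u\|_T=1$. Note that $K\ls1$.

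\emph{Step 1. Normal decomposition.} The $i$-th time derivative of $\kappa(\bar Z(t))$, $i=1,2$, equals $\kappa_i(\bar Z)+O(|\bar x|+|\dd_t\bar x|)$. So after the rescaling \eqref{resc}, the function $k=\kappa(\bar Z)/K$ satisfies $k\asymp1$ and $|\dot k|+|\ddot k|\ls1$. Up to a function of $t$, the operator $p^2+b(|x|,\bar Z)$ becomes $p^2+k|x|+W_0$. The function $W_0$ is even in $x$ and vanishes to second order at $0$, and
$$
|\dd_x^iW_0|\ls K^{i-2}|J|^{2i-2}\qquad(x>0,\ i\ge2).
$$
For $i=j_0\ge1+1/a$ this is $O(h)$, hence $O(\hbar)$.

We make $k$ constant by the classical lens transformation. Put $\varsigma=k^{-1/3}$, $s=\int\varsigma^{-2}dt$, and
$$
(\mathcal Ev)(t,x)=\varsigma^{-1/2}\exp\Big(\frac{i\dot\varsigma x^2}{4\hbar\varsigma}\Big)v(s,x/\varsigma).
$$
The operator $\mathcal E$ is unitary in $\cK$ for every $t$, and a direct computation shows that
\begin{gather*}
\mathcal E^{-1}\big(\dd_t+i\hbar^{-1}(p^2+k|x|+W_0)\big)\mathcal E=\varsigma^{-2}\big(\dd_s+i\hbar^{-1}(\cA+W)\big),\\
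W=\varsigma^2W_0(t,\varsigma x)+\tfrac14\varsigma^3\ddot\varsigma x^2 .
\end{gather*}
Let $Q=\chi(x)\chi(p)$; this is the operator of Lemma \ref{trans} with $\rho=1$. Since $\mathcal E\cA\mathcal E^{-1}=(\varsigma p-\dot\varsigma x/2)^2+|x|/\varsigma$, we have $\|Q\mathcal E\cA\|\ls1$. Fix $E_0$ so that $\|Q\mathcal E\mathbf 1_{(E_0,\infty)}(\cA)\|\le1/4$.

Apply Lemma \ref{airy} with $\alpha/(K|J|)\in[\hbar^{1/2},1]$ in the role of $\beta$. Conjugate the resulting operator by $\mathcal E$, multiply $\bar x_\omega$ by $\varsigma$, and undo the rescaling. We obtain $\Pi(t)$ satisfying \eqref{Pi} with $\Theta\ls\log^2(1/h)$, and
\begin{equation}\label{paths}
|\bar x_\omega|\ls K|J|^2,\qquad|\dd_t\bar x_\omega|\ls K|J|\log^2(1/h)\ls K .
\end{equation}
By \eqref{a2} and the choice of $E_0$, we have $\|f\|\ls\|(1-Q)f\|+\|\Pi f\|$ for all $f\in\cK$. Thus Lemma \ref{trans} and \eqref{mink} give
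\begin{equation}\label{split}
\|u\|_Y^2\ls h^{-\eps}+\int\|u_\omega\|_Y^2\,d\omega .
\end{equation}

\emph{Step 2. Tangential decomposition.} Define $\beta\le\alpha$ by \eqref{newb}. For each $\omega$, apply Lemma \ref{dec} to $u_\omega$ with the function $\bar x_\omega$ and the set $\cN=\{w:|w-\bar Z(t_0)|\le cK\}$, where $t_0$ is the left endpoint of $J$ and $c$ is small. By \eqref{paths} and Gronwall's inequality,
$$
|Z_w(t)-\bar Z(t)|=(1+O(|J|))\,|w-\bar Z(t_0)|+O(K|J|^3).
$$
So for $w\in\cN$ the new tubes are $C_0'$-gliding, with $C_0'$ depending only on $C_0$. They are thin or have $\beta\le\ell^{j+1}$. By the induction hypothesis and Lemma \ref{nor}, the parts $(u_\omega)_\cN$ make a subcritical contribution to \eqref{split}.

It remains to consider $u'_\omega=u_\omega-(u_\omega)_\cN$. For $w\notin\cN$ we have $|Z_w(t)-\bar Z(t)|\gtrsim K$ on $J$. Write
$$
(Z_w-\bar Z)A_w=A_w(\hat Z-\bar Z)+A_w(Z_w-\hat Z).
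$$
By Lemma \ref{pack},
$$
\|u'_\omega\|_2^2\ls\int_{w\notin\cN}\|A_wu_\omega\|_2^2\,dw\ls K^{-2}\big(\|(\hat Z-\bar Z)u_\omega\|_2^2+\beta^2\|u_\omega\|_2^2\big).
$$
The operator $\Pi$ commutes with $\hat Z$, and $\alpha/K\le|J|$. Hence $\int\|u'_\omega\|_2^2\,d\omega\ls\Theta^2|J|^3$. Also $\int\|u'_\omega\|_X^2\,d\omega\ls\Theta^2$ by Lemmas \ref{dec} and \ref{nor}. Now \eqref{cut} with $\ell'=|J|^2$ gives
$$
\int\|u_\omega'\|_Y^2\,d\omega\ls\Theta^2S(\ell^2)^2,
$$
and $S(\ell^2)$ is subcritical by \eqref{short}.
\end{proof}

\section{Proof of Theorem \ref{tang} for $\bx=|x|$}

Call a tube \emph{basic} if $|J|=\ell$ and $\bar x=0$. We prove by downward induction on $j$ that the basic tubes with $\alpha\le\ell^{j/2}$ form a subcritical class. For large $j$ they are thin. Let $T$ be such a tube which is not thin. Put
$$
k(t)=\kappa(\bar Z(t)),\qquad K_0=\max_J|k| .
$$
Since $\bar x=0$, all the derivatives of $k$ are uniformly bounded, and $k^{(i)}=\kappa_i(\bar Z)$ for $i=1,2$.

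\emph{The case $K_0\le\alpha\ell^{-3/2}$.} Apply Lemma \ref{trans} with $K=\alpha\ell^{-3/2}$ and $\rho=1$. This is allowed, since $\theta\eta=\alpha^2\ge h$. The contribution of $(1-Q)u$ is $O(h^{-\eps})$. The function $Qu$ is supported in $|x|\le2\alpha\ell^{1/2}$. Apply Lemma \ref{dec} to it, with $\bar x=0$, $\cN=\R^{2\nu}$ and $\beta=\max(\alpha\ell^{1/2},(h/\ell)^{1/2})$. The new tubes are basic, and they are thin or covered by the induction hypothesis.

\emph{The case $K_0>\alpha\ell^{-3/2}$.} Fix an integer $n\ge2$ with $\ell^{n+1}\le h$. Let $k_n$ be the Taylor polynomial of $k$ of degree $n$ at a point of $J$. As $K_0\ge\alpha\ge h^{1/2}$, we have
$$
|k^{(i)}-k_n^{(i)}|\ls h\ell^{-i}\le h^{1/2}K_0\ell^{-i},\qquad i\le2 .
$$
By Markov's inequality for polynomials, $|k^{(i)}|\ls K_0\ell^{-i}$ for $i\le2$.

Let $\rho=h^\eps$, where $\eps$ is small and will be chosen below. Remove from $J$ the $\rho\ell$-neighbourhoods of the real parts of the roots of $k_n$. These are at most $n$ intervals. Their contribution to $S(T)$ is $O(S(2\rho\ell))$, which is subcritical by \eqref{short}. Factoring $k_n$, we see that $|k_n|\gtrsim\rho^nK_0$ on the rest of $J$. The same lower bound then holds for $|k|$.

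Cover the rest of $J$ by $O(\rho^{-n})$ intervals $J'\subset J$ of length $c\rho^n\ell$, each of which meets it. If $c$ is small, then on each $J'$ the function $k$ has a constant sign, and $K/2\le|k|\le2K$ for some $K\gtrsim\rho^nK_0$. Moreover,
$$
|k^{(i)}|\ls K|J'|^{-i}\quad(i=1,2),\qquad\alpha\le K_0\ell^{3/2}\le K|J'|,
$$
the last inequality holding for $2n\eps<a/2$ and small $h$. So the restriction $T'$ of $T$ to $J'$ is either diffractive or $C_0$-gliding, with $C_0$ independent of $\eps$. By Lemmas \ref{diff} and \ref{glid}, $S(T')\ls h^{-\gamma+\delta}$ with $\delta>0$ independent of $\eps$. Since $\|u\|_{T'}\ls\rho^{-n/2}\|u\|_T$, the total contribution of the intervals $J'$ is $O(\rho^{-2n}h^{-\gamma+\delta})$. It is subcritical once $2n\eps<\delta$. The induction is complete.

Finally, let $u\in X$ be arbitrary, with $|J|=\ell$. Apply Lemma \ref{trans} with $K=1/\ell$ and $\rho=1$. Then $\theta=1$, $\eta=\ell$, and $\|u\|_K\ls\|u\|_X$. To the function $Qu$ apply Lemma \ref{dec} with $\bar x=0$, $\cN=\R^{2\nu}$ and $\beta=\max(\ell,(h/\ell)^{1/2})$. The resulting tubes are basic, so $S(\ell)$ is subcritical. This contradicts $F(a)=\gamma$. Theorem \ref{tang} is proved, and with it Theorems \ref{cluster}, \ref{t3}, \ref{t1} and \ref{t2}. \qed

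\begin{thebibliography}{99}

\bibitem{BSu} Birman~M.~Sh., Suslina~T.~A., {\it Periodic magnetic Hamiltonian with variable metrics. Problem of absolute continuity}, St.~Petersburg Math. J. 11 (2000), no.~2, 203--232.

\bibitem{Bl} Blair~M.~D., {\it Strichartz and localized energy estimates for the wave equation in strictly concave domains}, arXiv:1411.1453.

\bibitem{BSS} Blair~M.~D., Smith~H.~F., Sogge~C.~D., {\it Strichartz estimates and the nonlinear Schr\"odinger equation on manifolds with boundary}, arXiv:1004.3976.

\bibitem{Cu} Cuenin~J.-C., {\it From spectral cluster to uniform resolvent estimates on compact manifolds}, arXiv:2011.07254.

\bibitem{D} Danilov~L.~I., {\it On absolute continuity of the spectrum of a periodic magnetic Schr\"odinger operator}, J. Phys. A: Math. Theor. 42 (2009), 275204.

\bibitem{FK} Filonov~N., Kachkovskiy~I., {\it Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a layer and in a smooth cylinder}, J. Math. Sci. 178 (2011), no.~3, 274--281; arXiv:1011.1394.

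\bibitem{Go} Goodmanson~D.~M., {\it A recursion relation for matrix elements of the quantum bouncer}, Amer. J. Phys. 68 (2000), 866--868.

\bibitem{ILLP} Ivanovici~O., Lascar~R., Lebeau~G., Planchon~F., {\it Dispersion for the wave equation inside strictly convex domains II: the general case}, Ann. PDE 9 (2023), no.~2, paper 14.

\bibitem{IS} Ivanovici~O., Sanchez Sanz~D., {\it Dispersion for the wave equation with Neumann boundary condition inside general strictly convex domains}, arXiv:2609.40114.

\bibitem{Ka} Kachkovskiy~I., {\it Absence of eigenvalues for the periodic Schr\"odinger operator with singular potential in a rectangular cylinder}, Funct. Anal. Appl. 47 (2013), no.~2, 104--112.

\bibitem{KF1} Kachkovskiy~I., Filonov~N., {\it Absolute continuity of the spectrum of a periodic Schr\"odinger operator in a multidimensional cylinder}, St.~Petersburg Math. J. 21 (2010), no.~1, 95--109.

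\bibitem{KF2} Kachkovskiy~I., Filonov~N., {\it Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a cylinder with Robin boundary condition}, Funktsional. Anal. i Prilozhen. 54 (2020), no.~2, 48--57.

\bibitem{KT} Koch~H., Tataru~D., {\it Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{KU} Krupchyk~K., Uhlmann~G., {\it Absolute continuity of the periodic Schr\"odinger operator in transversal geometry}, arXiv:1312.2989.

\bibitem{Ol} Olver~F.~W.~J., {\it Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{RS} Reed~M., Simon~B., {\it Methods of Modern Mathematical Physics, Vol.~4: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{Shen} Shen~Z., {\it On absolute continuity of the periodic Schr\"odinger operators}, Internat. Math. Res. Notices (2001), no.~1, 1--31.

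\bibitem{Sm} Smith~H.~F., {\it Spectral cluster estimates for $C^{1,1}$ coefficients}, Amer. J. Math. 128 (2006), 1069--1103.

\bibitem{SmSo} Smith~H.~F., Sogge~C.~D., {\it On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. 198 (2007), no.~1, 107--153.

\bibitem{So} Sogge~C.~D., {\it Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), no.~1, 123--138.

\bibitem{Su} Suslina~T.~A., {\it On the absence of eigenvalues of a periodic matrix Schr\"odinger operator in a layer}, Russ. J. Math. Phys. 8 (2001), no.~4, 463--486.

\bibitem{TVV} Tao~T., Vargas~A., Vega~L., {\it A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{Th} Thomas~L., {\it Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.

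\bibitem{Zw} Zworski~M., {\it Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., Providence, 2012.

\end{thebibliography}
\end{document}
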